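\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{An exact pressure bound for Josephson tunneling in interacting Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the $N$-body Schr\"odinger equation, we determine the largest Josephson current which bosons on a ring can carry across a planar barrier at a given pressure $p$. For repulsive pair forces of any strength and a tunnel barrier with sharp edges, the ground state current density obeys $\hbar|j|\le p\,\max|t(k)|/k$. Here $t$ is the single particle transmission amplitude, and the maximum is over energies up to the chemical potential. No expansion in the tunneling or the interaction is made, and the constant is optimal for every such barrier. Related bounds hold for smooth barriers and, at any temperature, for thin ones. We also prove that the exact ground state of a weakly interacting gas with arbitrarily large contact area reaches $94\%$ of the bound for a thick barrier of twice the chemical potential, and saturates it for high barriers. The proportionality between critical current and pressure, found perturbatively by Meier and Zwerger, is thus the extremal case of an exact many-body inequality.
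\end{abstract}

\maketitle

\section{Introduction}

Ultracold gases make it possible to study weak links between superfluids in which both the barrier and the interaction are known microscopically. Josephson currents have been observed between dilute Bose-Einstein condensates \cite{albiez,levy}. More recently, critical currents have been measured in strongly interacting gases, where they serve as a probe of the order parameter \cite{kwon,luick}. It is therefore important to know which relations between the critical current and the bulk properties of the fluid survive beyond weak coupling.

For a dilute gas, the Josephson coupling was calculated at the mean field level by Zapata {\it et al.} \cite{zapata}. Meier and Zwerger \cite{mz} combined a tunneling Hamiltonian with Bogoliubov theory and found that the critical current density is proportional to the ground state pressure. Zaccanti and Zwerger \cite{zz} wrote this result as $\hbar j_c=\mu n_c|t|/2k$, where $n_c$ is the condensate density and $t$ and $k$ are taken at the chemical potential $\mu$. They proposed that it holds at any coupling, and supported this by comparison with numerical and experimental data. The tunneling Hamiltonian can be avoided by solving the Gross-Pitaevskii equation (GPE), as was done by Hakim \cite{hakim} and by Piazza {\it et al.} \cite{piazza}, but correlations are then neglected. These have been included in one dimension \cite{cominotti} and, approximately, for paired fermions \cite{pisani}. The exact results known to us are of a different kind. The bound of Bloch, Bohm and Vignale on persistent currents \cite{bohm,vignale} does not become small for an opaque barrier. Leggett's bound \cite{leggett} concerns the phase stiffness and needs the many-body density profile inside the barrier as input.

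In the present work we show that the relation between current and pressure has an exact form. For any repulsive pair force, the ground state current density across a sharp-edged barrier higher than $\mu$ satisfies
\begin{equation}
\hbar|j|\le p\,\ell_\mu ,\qquad
\ell_\mu=\max_{0\le\hbar^2k^2/2m\le\mu}\frac{|t(k)|}{k}\,,
\label{main}
\end{equation}
where $p$ is the exact pressure. The inequality holds for every phase difference, particle number and contact area, and thus includes all harmonics of the current-phase relation. Bose condensation is not assumed. The length $\ell_\mu$ cannot be replaced by a smaller one.

Section II defines the model. In section III we derive two local inequalities for the density, one from the energy of particle removal and one from momentum conservation. They are combined in section IV to prove (\ref{main}). Section V treats smooth barriers and finite temperature. In section VI we show that the bound is attained by the ideal gas and approached by the weakly interacting one. Section VII compares it with the perturbative results, and section VIII lists what remains open.

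\section{The many-body Hamiltonian}

We use units with $\hbar^2/2m=1$, so that energies are inverse squared lengths. The Hamiltonian of $N$ bosons is
\begin{equation}
H_N=\sum_i\bigl[-\Delta_i+V(z_i)\bigr]+\sum_{i<l}v_{\rm per}(x_i-x_l),
\label{ham}
\end{equation}
with $x=(r,z)$. The transverse coordinate $r$ lies in a periodic square of area $A$. Along $z$ the system is a ring of length $L$. A phase difference is imposed by requiring that the wave function acquire a factor $e^{i\varphi}$ under $z_i\to z_i+L$. Our assumptions are that
\begin{itemize}
\item the potential $V\ge0$ is bounded, periodic and piecewise continuously differentiable, and
\item $v_{\rm per}$ is the sum over periodic images of a smooth, rapidly decaying function $v$ of $|x|$ which is nonincreasing, i.e.\ the force is repulsive.
\end{itemize}
None of the constants in our bounds depends on $v$, so the core may be arbitrarily strong and steep.

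Let $\Psi$ be a normalized eigenstate with energy $E$. We fix the $z$-coordinate of one atom and regard
\begin{equation}
\Phi(z)=\sqrt{N/A}\;\Psi(r,z;x_2,\dots,x_N)
\end{equation}
as a vector in the Hilbert space of the remaining variables. The density, longitudinal kinetic energy density and current density, averaged over the cross section, are
\begin{equation}
n=\|\Phi\|^2,\quad \tau=\|\Phi'\|^2,\quad
\frac{\hbar j}{2}=J={\rm Im}\langle\Phi,\Phi'\rangle .
\end{equation}
Since the potentials are bounded, $\Psi$ has square integrable second derivatives. Hence $\Phi$ and $n$ are continuously differentiable, with square integrable second derivatives. Relations containing the latter are understood to hold almost everywhere.

The Schr\"odinger equation reads
\begin{equation}
\Phi''=\bigl(V-E+H_{N-1}-\Delta_r+W\bigr)\Phi ,
\label{schr}
\end{equation}
where $W=\sum_{i\ge2}v_{\rm per}(x-x_i)\ge0$. The operator on the right is symmetric, so $J$ is independent of $z$. Unless stated otherwise we consider current carrying states, $J\ne0$. Then $n>0$ everywhere. Because $\langle\Phi,\Phi'\rangle=n'/2+iJ$, the Schwarz inequality gives
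\begin{equation}
\tau\ge\tau_0\equiv\frac{n'^2/4+J^2}{n}>0 .
\label{cs}
\end{equation}

The chemical potential enters through the mean energy which the system loses when an atom is removed at $z$,
\begin{equation}
\omega(z)=E-\langle\Phi,H_{N-1}\Phi\rangle/n .
\end{equation}
We consider a barrier region $[a,b]$ of width $d=b-a<L$ and a number $\mu>0$ such that
\begin{equation}
\omega(z)\le\mu\le V(z)\qquad\mbox{for }a<z<b .
\label{hyp}
\end{equation}
The second inequality says that we are dealing with a tunnel barrier. For a ground state the first one is automatic. Indeed, if $E_N$ denotes the ground state energy at the given $\varphi$, then $H_{N-1}\ge E_{N-1}$ implies $\omega\le\mu$ whenever
\begin{equation}
E_N-E_{N-1}\le\mu ,
\end{equation}
and in particular if $\mu$ is the exact chemical potential. Our arguments apply equally to any excited state which obeys (\ref{hyp}). We say that the barrier has {\it sharp edges} if $V=0$ outside $[a,b]$. Its profile inside is arbitrary and need not be symmetric.

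\section{Momentum flux and local energy}

The pressure is defined microscopically as the flux of $z$-momentum \cite{ik,ms}. Averaged over the cross section, this flux is
\begin{equation}
\Pi(z)=\tau-{\rm Re}\langle\Phi,\Phi''\rangle+\Pi_v
=2\tau-\tfrac12n''+\Pi_v ,
\label{flux}
\end{equation}
where we have used $n''/2=\tau+{\rm Re}\langle\Phi,\Phi''\rangle$. The last term is the force per area transmitted across the plane $z$,
\begin{equation}
\Pi_v=\frac1A\Bigl\langle\sum_{i<l}\sum_R
|\partial_zv(x_i+R-x_l)|\,\nu_{ilR}(z)\Bigr\rangle\ge0 .
\end{equation}
Here $R$ runs over the periods, and $\nu_{ilR}(z)$ counts the points of $z+L\mathbb Z$ between $z_l$ and $z_i+R_z$.

To obtain the force balance, take a smooth real periodic function $\chi$ and the antisymmetric operator $G=\sum_i[\chi(z_i)\partial_{z_i}+\chi'(z_i)/2]$. In an eigenstate, $2{\rm Re}\langle H_N\Psi,G\Psi\rangle=0$. The kinetic energy contributes $A\int\chi'(\tau-{\rm Re}\langle\Phi,\Phi''\rangle)dz$ to this expression, and the barrier contributes $A\int V(\chi n)'dz$. The interaction gives
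\[
-\Bigl\langle\sum_{i<l}\sum_R[\chi(z_i+R_z)-\chi(z_l)]\,
\partial_zv(x_i+R-x_l)\Bigr\rangle .
\]
This equals $A\int\chi'\Pi_v\,dz$, because for a repulsive force $-\partial_zv$ has the sign of $z_i+R_z-z_l$. Since $\chi$ is arbitrary, the function $S=\Pi+Vn$ is continuous and obeys
\begin{equation}
S'=Vn' ,
\label{balance}
\end{equation}
or equivalently $\Pi'=-nV'$.

In the part of the ring where $V=0$, the flux is therefore a constant, which we call the pressure $p$. For a macroscopic fluid at rest it is the thermodynamic pressure. In general it also contains the momentum carried by the flow. For sharp edges we have $S(a)=S(b)=p$.

We now introduce two local energies $\lambda(z)$ and $\Lambda(z)$ by
\begin{equation}
\tfrac12n''=\tau_0+(V-\lambda)n,\qquad S=\tau_0+\Lambda n .
\label{def}
\end{equation}
For a single particle moving along $z$, both are equal to its energy. In the interacting system they obey
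\begin{equation}
\lambda\le\omega,\qquad\lambda\le\Lambda .
\label{two}
\end{equation}
To see the first inequality, drop the nonnegative operators $-\Delta_r$ and $W$ in (\ref{schr}). This gives $n''/2\ge\tau+(V-\omega)n$, and we then use (\ref{cs}). It is the inequality of M.~and T.~Hoffmann-Ostenhof \cite{ho}, with the current retained. For the second one, (\ref{flux}) and (\ref{cs}) give $\Pi\ge2\tau_0-n''/2=\tau_0-(V-\lambda)n$, that is $S\ge\tau_0+\lambda n$.

Differentiating the definition of $\tau_0$ and using (\ref{balance}) and (\ref{def}), we also find
\begin{equation}
\tau_0'=(V-\lambda)n',\qquad
\Lambda'=-(\Lambda-\lambda)\frac{n'}{n} .
\label{flow}
\end{equation}
Thus $\Lambda$ never increases in a direction in which the density increases.

This monotonicity is exploited by means of the following observation. Let $y$ be a periodic, absolutely continuous function such that
\begin{itemize}
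\item $y'=-sn'$ with some $s(z)\ge0$, and
\item $n''>0$ wherever $y<0$.
\end{itemize}
Then $y\ge0$ everywhere. Indeed, $y$ cannot be negative on the whole ring, since a periodic function is not strictly convex. A point with $y(z)<0$ would thus lie in an interval $(z_1,z_2)$ on which $y<0$ and $n$ is convex, with $y(z_1)=y(z_2)=0$. If $n'(z)\ge0$, then $n'\ge0$ on $[z,z_2]$, and so $y(z_2)\le y(z)<0$. If $n'(z)\le0$, we get $y(z_1)<0$ in the same way. Both cases are contradictory.

The function $y=\Lambda$ has the two properties. The first is (\ref{flow}), and $\Lambda<0$ implies $\lambda<0\le V$ and hence $n''>0$. A second choice is $y=(P-\tau_0)/n$, where $P$ is the supremum of $\Pi$ on the ring. Here $y\ge\Lambda-V\ge\lambda-V$ and $y'=-(y+V-\lambda)n'/n$, while $y<0$ implies $\lambda<V$ and again $n''>0$. We conclude that
\begin{equation}
\Lambda(z)\ge0,\qquad\tau_0(z)\le P
\label{modica}
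\end{equation}
for all $z$. Condition (\ref{hyp}) has not been used here. The second inequality is a many-body counterpart of Modica's gradient estimate for semilinear elliptic equations \cite{modica}.

\section{The maximum current at given pressure}

We now compare the many-body state with the wave function of a single particle. By (\ref{hyp}) and (\ref{two}),
\begin{equation}
\lambda\le\mu\le V\qquad\mbox{on }[a,b],
\label{lam}
\end{equation}
and this is the only form in which (\ref{hyp}) will be needed. It shows that $n$ is convex on $[a,b]$. Let $z_0$ be the point of $[a,b]$ where $n$ is smallest. Moving away from $z_0$ the density increases, so $\Lambda\le\Lambda(z_0)$ throughout the barrier. Because of (\ref{modica}) we may define a real wave number $k\ge0$ by
\begin{equation}
k^2=\min\{\mu,\Lambda(z_0)\} .
\label{k}
\end{equation}
It satisfies $\lambda\le k^2\le V$ on $[a,b]$.

Let $u$ solve $u''=(V-k^2)u$ on $[a,b]$, with
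\begin{equation}
u=\sqrt n,\qquad u'=\frac{n'/2+iJ}{\sqrt n}\qquad\mbox{at }z=z_0 .
\end{equation}
It carries the same current as the many-body state, ${\rm Im}\,u^*u'=J$. The differences $X=n-|u|^2$ and $Y=\tau_0-|u'|^2$ obey
\begin{eqnarray}
\tfrac12X''&=&Y+(V-k^2)X+(k^2-\lambda)n ,\nonumber\\
Y'&=&(V-k^2)X'+(k^2-\lambda)n' ,
\label{comp}
\end{eqnarray}
with $X=X'=Y=0$ at $z_0$. On $(z_0,b)$ this is a linear first order system for $(X,X',Y)$ in which all coefficients and sources are nonnegative. Its solution is the limit of the Picard iterates starting from zero, each of which is nonnegative. Hence $X,X',Y\ge0$ on $[z_0,b]$. By reflection, $X,-X',Y\ge0$ on $[a,z_0]$.

The function $S-|u'|^2-k^2|u|^2$ has the derivative $VX'$, and at $z_0$ it equals $(\Lambda-k^2)n\ge0$. It is therefore nonnegative on the whole barrier, and in particular
\begin{equation}
|u'|^2+k^2|u|^2\le S\qquad\mbox{at }z=a,b .
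\label{edge}
\end{equation}
In words, a single particle of suitable energy carries the same current with no more momentum flux on either side.

It remains to solve a one-body problem. Let $t(k)$ be the transmission amplitude of the potential which equals $V$ on $[a,b]$ and vanishes on the rest of the real line. For $k>0$ we continue $u$ beyond each edge $c=a,b$ as a free wave $\alpha_ce^{ik(z-c)}+\beta_ce^{-ik(z-c)}$. Then $J=k(|\alpha_c|^2-|\beta_c|^2)$, and the left hand side of (\ref{edge}) is $2k^2(|\alpha_c|^2+|\beta_c|^2)$. The solution $\alpha_b^*u-\beta_bu^*$ is purely outgoing on the right, with amplitude $J/k$. Reading off its incident amplitude on the left, we obtain
\begin{equation}
\frac{|J|}{k|t|}=|\alpha_b^*\alpha_a-\beta_b\beta_a^*|
\le\frac{\sqrt{S(a)S(b)}}{2k^2}
\label{scatt}
\end{equation}
from the Schwarz inequality and (\ref{edge}).

The length $\ell(k)=|t(k)|/k$ has a finite limit as $k\to0$, since $V>0$ on $[a,b]$. The inequality between $J$ and the edge values of $|u'|^2+k^2|u|^2$ thus extends to $k=0$ by continuity at fixed initial data. With $\ell_\mu$ the maximum of $\ell(k)$ for $0\le k^2\le\mu$, we arrive at
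\begin{equation}
\hbar|j|\le\sqrt{S(a)S(b)}\;\ell_\mu .
\label{general}
\end{equation}
This holds for any $V\ge0$ and any current carrying eigenstate obeying (\ref{hyp}). For sharp edges $S(a)=S(b)=p$, and we have proved (\ref{main}).

For a rectangular barrier of height $V_B$, the standard expression for $t$ gives
\begin{equation}
\frac{4}{\ell(k)^2}=V_B^2\,\frac{\sinh^2\kappa d}{\kappa^2}+4k^2,
\qquad\kappa^2=V_B-k^2 .
\label{rect}
\end{equation}
The series $\sinh^2(\kappa d)/\kappa^2=d^2+\kappa^2d^4/3+\dots$ has positive coefficients. The derivative of (\ref{rect}) with respect to $k^2$ is thus at most $4-V_B^2d^4/3$. For $V_Bd^2\ge2\sqrt3$ the maximum of $\ell$ is therefore reached at $k^2=\mu$, and
\begin{equation}
\hbar|j|\le p\,\frac{|t(k)|}{k}
=\frac{2\kappa\,p}{\sqrt{(k^2+\kappa^2)^2\sinh^2\kappa d+4k^2\kappa^2}} .
\label{explicit}
\end{equation}
Here and below $\kappa$ is taken at the energy $\mu$. In ordinary units, $\hbar k=\sqrt{2m\mu}$ and $\hbar\kappa=\sqrt{2m(V_B-\mu)}$. The interaction enters (\ref{explicit}) only through $p$ and $\mu$.

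\section{Smooth barriers and finite temperature}

For a smooth barrier, $S(a)$ and $S(b)$ are not equal to the bulk pressure. A bound in terms of the latter follows from the gradient estimate in (\ref{modica}).

The argument based on (\ref{comp}) needs only $\lambda\le k^2\le V$, so we may repeat it with $k^2=\mu$. From $Y\ge0$ we then have $|u'|^2\le\tau_0\le P$ at both ends. Let $u_1$ be the real solution of $u_1''=(V-\mu)u_1$ with $u_1(a)=1$ and $u_1'(a)=0$. The difference $u-u(a)u_1$ is $u'(a)$ times a real function. Hence ${\rm Im}[u'(b)^*u'(a)]=u_1'(b)J$, and
\begin{equation}
\hbar|j|\le\frac{2P}{u_1'(b)} .
\label{smooth}
\end{equation}
The denominator is positive unless $V\equiv\mu$ on $[a,b]$. If $V$ has a single hump, $\Pi'=-nV'$ shows that $\Pi$ is largest at the bottom of the potential, so that $P=p$. Taking $a$ and $b$ as the classical turning points, (\ref{smooth}) then bounds the current by the bulk pressure and a one-body quantity. For a rectangular barrier $u_1'(b)=\kappa\sinh\kappa d$, which reproduces (\ref{explicit}) for $V_B\gg\mu$.

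In a thermal state, the removal energy may exceed the chemical potential. For a rectangular barrier, however, there is a bound which does not require (\ref{hyp}) at all. From $S(a)=S(b)$ and (\ref{balance}), the density has the same value $n_e$ at both edges. Inside the barrier $\Pi$ is the constant $\Pi_B=p-V_Bn_e$, and
\begin{equation}
\Lambda-V_B=(\Pi_B-\tau_0)/n .
\label{inside}
\end{equation}
We distinguish two cases. If $\Pi_B\ge J^2/n_e$, then
\[
p\ge J^2/n_e+V_Bn_e\ge2|J|\sqrt{V_B} .
\]

If $\Pi_B<J^2/n_e$, Eq.~(\ref{inside}) and $\tau_0\ge J^2/n$ show that $\Lambda<V_B$ at all points of the barrier where $n\le n_e$. We claim that there are no other points. Otherwise, let $z_1$ be the left end of a maximal subinterval on which $n>n_e$. There $n=n_e$, $n'\ge0$ and $\Lambda<V_B$. As long as $\Lambda<V_B$ to the right of $z_1$, we have $\lambda<V_B$, so $n''>0$ and $n'>0$. By (\ref{flow}), $\Lambda$ then cannot increase. This continues up to $b$ and gives $n(b)>n_e$, which is false. Thus $\lambda\le\Lambda<V_B$ on the whole barrier, and (\ref{lam}) holds with $V_B$ in place of $\mu$. Section IV now applies, with $\ell(k)\le2/(V_Bd)$ by (\ref{rect}).

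Combining the two cases, we find
\begin{equation}
\hbar|j|\le p\,\max\Bigl\{\frac{2}{V_Bd},\frac{1}{\sqrt{V_B}}\Bigr\}
\label{any}
\end{equation}
for every eigenstate. States with $J=0$ are included, because $pL=\int\Pi\,dz+V_Bn_ed\ge0$ by (\ref{flux}). Since $j$ and $p$ are linear in the state, (\ref{any}) extends to all stationary mixtures of finite energy, and in particular to thermal equilibrium. In ordinary units,
\begin{equation}
|j|\le\frac{\hbar\,p}{mV_Bd}\qquad\mbox{if}\quad
\frac{mV_Bd^2}{\hbar^2}\le2 ,
\label{thin}
\end{equation}
at {\it any} temperature. With $p=\mu n/2$, the right hand side is the mean field critical current of a strong $\delta$-function barrier \cite{hakim}.

\section{Ideal and weakly interacting gases}

To show that (\ref{main}) cannot be improved, we first take $v=0$, $\varphi=\pi/2$ and an arbitrary barrier with sharp edges. The lowest one-particle level depends continuously on $L$. It lies above $\mu$ at $L=d$ and tends to zero as $L\to\infty$. For any $k$ with $0<k^2\le\mu$, we can thus choose $L$ such that this level is $k^2$. All atoms occupy it in the ground state, and $E_N-E_{N-1}=k^2$.

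The function $u$ of section IV is now the orbital itself, up to normalization, and (\ref{edge}) is an equality. The boundary condition gives
\begin{equation}
\alpha_be^{ik(L-d)}=i\alpha_a,\qquad\beta_be^{-ik(L-d)}=i\beta_a .
\end{equation}
Hence $|\alpha_b^*\alpha_a-\beta_b\beta_a^*|=|\alpha_a|^2+|\beta_a|^2$, so (\ref{scatt}) is an equality as well and $\hbar|j|=p\,\ell(k)$. Together with (\ref{main}), this proves
\begin{equation}
\sup\frac{\hbar|j|}{p}=\ell_\mu ,
\label{sup}
\end{equation}
where the supremum is over current carrying ground states for all $v$, $N$, $A$, $L$ and $\varphi$ with $E_N-E_{N-1}\le\mu$. The same example with $k\to0$ shows that (\ref{thin}) is optimal as $V_Bd^2\to0$.

The pressure of an ideal condensate is a finite size effect. It is therefore of interest that the bound is also approached by an interacting fluid much longer than its healing length. We prove this for a rectangular barrier in two steps. First we reduce the many-body problem to the GPE, uniformly in the contact area, and then we construct a suitable solution.

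Let $\psi=\sqrt\rho\,e^{i\theta}$ be a solution of
\begin{equation}
h\psi=0,\qquad h=-\partial_z^2+V+\rho-\mu ,
\label{gpe}
\end{equation}
with periodic $\rho>0$ and $\theta'=Q/\rho$, where $Q>0$ is constant. We assume that its total phase $\varphi=\int_0^L\theta'dz$ is less than $\pi$, and use this value in the boundary condition. Any function obeying that condition can be written as $\sqrt\rho\,F(\theta)$ with $F(\theta+\varphi)=e^{i\varphi}F(\theta)$. Since $h\sqrt\rho=-Q^2\rho^{-3/2}$, the expectation of $h$ in this function is
\begin{equation}
Q\int_0^\varphi\bigl(|F'|^2-|F|^2\bigr)d\theta .
\end{equation}
The Fourier modes of $F$ have wave numbers $1+2\pi l/\varphi$ with integer $l$, which exceed one in modulus unless $l=0$. Thus $h\ge0$, its only zero mode is $\psi$, and the rest of its discrete spectrum is separated by a gap.

We choose a Gaussian pair potential with Fourier transform $\hat v(q)=g\,e^{-\sigma^2q^2/2}$ and take the limit
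\begin{equation}
\sigma\to0,\qquad g/\sigma^3\to0
\label{limit}
\end{equation}
at fixed $V$, $\mu$ and $L$. The scattering length is $a_s\simeq g/8\pi$ and the density will be $\rho/g$, so the gas parameter tends to zero. The area may have any value above a fixed minimum. We choose $N$ to minimize $E_N-\mu N$, which ensures $E_N-E_{N-1}\le\mu$.

The reduction uses Onsager's completion of the square \cite{onsager}, in the way familiar from the Hartree limit \cite{gs}. Let $D[f]=\iint f(x)v_{\rm per}(x-x')f(x')\,d^3x\,d^3x'\ge0$ and $\hat n(x)=\sum_i\delta(x-x_i)$. The interaction equals $D[\hat n]/2-Nv_{\rm per}(0)/2$. Expanding around $\rho/g$ and dropping the transverse kinetic energy gives
\begin{equation}
H_N-\mu N\ge\sum_ih_i+\tfrac12D[\hat n-\rho/g]-\tfrac12D[\rho/g]-\delta N ,
\label{lower}
\end{equation}
where $\delta=v_{\rm per}(0)/2+\sup|g^{-1}v*\rho-\rho|$. In the limit (\ref{limit}), $\delta\to0$ uniformly in $A$. The $q=0$ term of $D[\hat n-\rho/g]$ grows quadratically with $N$, so a minimizing $N$ exists.

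In the coherent state with amplitude $\psi/\sqrt g$, the mean value of $H-\mu N$ is $-(A/g)\int\rho^2dz+D[\rho/g]/2$. This is at most $-D[\rho/g]/2$, because $\hat v\le g$. The same is then true of the minimum of $E_N-\mu N$, and (\ref{lower}) implies that the exact ground state obeys
\begin{equation}
\Bigl\langle\sum_ih_i\Bigr\rangle
+\tfrac12\bigl\langle D[\hat n-\rho/g]\bigr\rangle\le\delta N .
\label{small}
\end{equation}
The $q=0$ term gives $(gN/A-\int\rho\,dz)^2\le2\delta L\,gN/A$, and hence $gN/A\to\int\rho\,dz$. Because of the gap, $h$ dominates a fixed multiple of $1-\partial_z^2$ on functions orthogonal to $\psi$. Both the fraction of atoms whose $z$-motion is orthogonal to $\psi$ and their contribution to the longitudinal kinetic energy per particle are therefore $O(\delta)$. The Schwarz inequality and the one-dimensional Sobolev inequality then yield
\begin{equation}
gJ\to Q,\quad gn(z)\to\rho(z),\quad
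g\!\int\!\tau\,dz\to\!\int\!|\psi'|^2dz ,
\label{conv}
\end{equation}
uniformly in $z$ and $A$.

For the pressure, note that $A\int\Pi_v\,dz$ is the mean interaction energy for the pair potential $-z\partial_zv\ge0$. Its Fourier transform is $(1-\sigma^2q_z^2)\hat v\le\hat v$, so $A\int\Pi_v\,dz\le\langle D[\hat n]\rangle/2$. Using (\ref{small}), (\ref{conv}) and the triangle inequality for $\langle D\rangle^{1/2}$, we get
\begin{equation}
\limsup\,g\!\int\!\Pi\,dz\le\int\bigl(2|\psi'|^2+\tfrac12\rho^2\bigr)dz
=\int\!\Pi_\psi\,dz .
\label{vir}
\end{equation}
Here $\Pi_\psi=2|\psi'|^2-\rho''/2+\rho^2/2$ is the flux of the GPE, which by (\ref{gpe}) equals
\begin{equation}
\Pi_\psi=|\psi'|^2+(\mu-V)\rho-\tfrac12\rho^2 .
\label{first}
\end{equation}
It has a constant value $p_\psi$ outside the barrier and the value $p_\psi-V_B\rho(a)$ inside. Since $\int\Pi\,dz=pL-V_Bn(a)d$, Eqs.~(\ref{conv}) and (\ref{vir}) give $\limsup gp\le p_\psi$, and thus
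\begin{equation}
\liminf\frac{\hbar j}{p}\ge\frac{2Q}{p_\psi} .
\label{ratio}
\end{equation}

In the second step we solve the GPE by quadratures, as in \cite{baratoff,piazza}. For $V_B>\mu$, we pick the solution with the bulk pressure $p_\psi=\mu^2/2$ and with $\Pi_\psi=0$ inside the barrier. Its edge density is $\rho_e=\mu^2/2V_B$, and (\ref{first}) becomes
\begin{equation}
\frac{\rho'^2}{4}+Q^2=\left\{\begin{array}{ll}
\kappa^2\rho^2+\rho^3/2\equiv w^2&\mbox{inside,}\\[2pt]
\rho(\mu-\rho)^2/2&\mbox{outside.}\end{array}\right.
\label{orbit}
\end{equation}
The two expressions agree at $\rho_e$. For every small $Q>0$, they define a periodic solution which oscillates between two simple turning points. One is at the center of the barrier, where $w=Q$, and the other is in the bulk, where $\rho=\mu-O(Q)$. The lengths $d$ and $L-d$ are continuous functions of $Q$, and both grow like $\ln(1/Q)$ as $Q\to0$. Every sufficiently large $d$ is thus obtained, with $L-d$ much larger than the healing length.

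Since $d\rho/\rho\le dw/w$, the phase gained inside the barrier is
\begin{equation}
\int\frac{Q\,d\rho}{\rho\sqrt{w^2-Q^2}}
\le\int_Q^\infty\frac{Q\,dw}{w\sqrt{w^2-Q^2}}=\frac\pi2 .
\end{equation}
Outside it is at most $Q(L-d)/\rho_e\to0$. Hence $\varphi<\pi$ for small $Q$, as required.

To relate $Q$ to $d$, we write $w=\kappa\rho s$ with $s=(1+\rho/2\kappa^2)^{1/2}$ and mark edge values by the index $e$. Then
\begin{eqnarray}
\kappa d&=&{\rm arcosh}\frac{w_e}{Q}
-\int_Q^{w_e}\Bigl(1-\kappa\frac{d\rho}{dw}\Bigr)\frac{dw}{\sqrt{w^2-Q^2}}
\nonumber\\
&=&\ln\frac{2w_e}{Q}-\ln s_e-2\ln\frac{1+s_e}{2}+o(1) .
\end{eqnarray}
In the last step $Q$ has been set to zero in the integral, which is allowed because the bracket is $O(w)$. It follows that $2Q/p_\psi\simeq\eta\,4\kappa e^{-\kappa d}/V_B$, with $\eta=4/(1+s_e)^2$. By (\ref{explicit}), $\ell_\mu\simeq4\kappa e^{-\kappa d}/V_B$ for large $d$.

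Taking first the limit (\ref{limit}) and then $d\to\infty$, the exact many-body ground states thus satisfy
\begin{equation}
\eta\le\liminf\frac{\hbar j}{p\,\ell_\mu}\le1,\qquad
\eta=\frac{16x(x-1)}{(\sqrt x+\sqrt{x-1})^4} ,
\label{eta}
\end{equation}
where $x=V_B/\mu$. For high barriers $\eta=1-1/(8x^2)+O(x^{-3})$, so the bound is approached very rapidly.

\section{Estimates for realistic parameters}

For a thick rectangular barrier it is convenient to write currents in the form
\begin{equation}
j=f(x)\,\frac{4p}{\hbar\kappa}\,e^{-\kappa d} .
\end{equation}
The critical current of Meier and Zwerger, Eq.~(49) of \cite{mz}, corresponds to $f_{\rm MZ}=2(x-1)/(x+\sqrt{x^2-1})$. Our bound is $f_{\max}=1-1/x$, and the weakly interacting gas attains at least $\eta f_{\max}$. These closed expressions have the values
\begin{center}
\begin{tabular}{c|cccc}
$V_B/\mu$&1.25&2&3&5\\ \hline
$f_{\rm MZ}$&0.250&0.536&0.686&0.808\\
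$f_{\max}$&0.200&0.500&0.667&0.800\\
$\eta f_{\max}$&0.146&0.471&0.653&0.795
\end{tabular}
\end{center}
All three agree through order $1/x$, which is the high barrier regime for which $f_{\rm MZ}$ was derived. At finite $x$ the perturbative value lies above the bound, and no repulsive ground state can reach it.

As an example, take the sodium junction proposed in \cite{mz}, with $\mu=h\times8.2\,$kHz, $n=5\times10^{14}\,$cm$^{-3}$, $A=20\,\mu$m$^2$, $d=1\,\mu$m and $V_B=1.25\mu$. Here $\kappa d\approx3.05$ and $\ell_\mu\approx12\,$nm. With $p\simeq\mu n/2$, Eq.~(\ref{explicit}) limits the current to about $3.2\times10^6$ atoms per second, compared with the estimate $4\times10^6$ given there.

Several earlier formulas turn out to be cases of equality. The thick barrier limit of (\ref{explicit}) with $p=\mu n/2$ is the approximate critical current of Piazza {\it et al.} \cite{piazza}. Inserting instead the pressure $\pi^2\hbar^2n/mL^2$ of an ideal condensate in a box of side $L$ gives the area independent current in Eq.~(51) of \cite{mz}. The formula of Zaccanti and Zwerger \cite{zz} is the right hand side of (\ref{explicit}) with $p$ replaced by $\mu n_c/2$, and the two coincide at weak coupling. Their second harmonic, of relative size $|t|/4$, raises the maximum current by a fraction $|t|^2/8$. This is consistent with our bound, since by (\ref{first}) the flow adds $J^2/n$ to the pressure at fixed $\mu$, which is the same fraction.

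\section{Conclusions and outlook}

We have found the exact maximum of the ratio between Josephson current and pressure for ground states of repulsive bosons with a sharp-edged tunnel barrier. It is the one-body length $\ell_\mu$, divided by $\hbar$. Interactions enter the proof only through terms of definite sign, such as the excess kinetic energy $\tau-\tau_0$ and the pair stress $\Pi_v$. However strong they are, they cannot raise the current at given $p$ and $\mu$ above that of a perfectly coherent wave. A weakly interacting condensate behind a high barrier is therefore an essentially optimal junction. Sections II--V also hold in one and two dimensions, and with an additional bounded transverse potential $U(r)\ge0$, which commutes with $G$ and may be dropped in (\ref{schr}).

Several questions remain. At strong coupling we have obtained a bound on the current, not its value, so the proposal of \cite{zz} is neither proved nor refuted there. Attractive forces, and with them the BCS-BEC crossover, lie outside our assumptions. In very long rings the critical current is carried by metastable states. These are covered by (\ref{any}) if they are stationary, but (\ref{main}) applies to them only if (\ref{hyp}) holds, which we have verified for ground states alone. For thick barriers at finite temperature, a bound which decays exponentially with $d$ would require control of the thermal contribution to the removal energy. Finally, it would be interesting to know whether the dissipative currents of \cite{mz} obey a similar constraint.

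\end{document}
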